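# A short proof of the structure theorem for motives of punctual Hilbert schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graffeo, Monavari, Moschetti and Ricolfi proved that the series $\sum_n[\mathrm{Hilb}^d(\mathbb A^{n+1})_0]\,t^n$ is the zeta function of $\mathbb P^{d-1}$ times a polynomial, for which they gave a degree bound and a coefficient formula. We prove the full statement in about a page, over any field. The series is controlled by one cut-and-paste relation and the fact that $d$ vectors in a space of dimension $d-1$ are linearly dependent. The same argument proves rationality of the two-variable series of punctual Quot schemes for every length.

## 1. The theorem

Let $\Bbbk$ be a field. The Grothendieck ring $K_0(\mathrm{Var}_\Bbbk)$ is generated by the classes of separated $\Bbbk$-schemes of finite type. The relations are $[X]=[Y]+[X\setminus Y]$ for closed subschemes $Y\subset X$, and the product is $[X][X']=[X\times X']$. In particular $[X]=[X_{\rm red}]$. Put $\mathbb L=[\mathbb A^1]$ and

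$$
D_m(t)=\prod_{j=0}^{m}(1-\mathbb L^jt),\qquad \zeta_{\mathbb P^m}(t)=D_m(t)^{-1}.
$$

The punctual Hilbert scheme $\mathrm{Hilb}^d(\mathbb A^n)_0$ parametrises subschemes of $\mathbb A^n$ of length $d$ supported at the origin. Set

$$
\mathsf Z_d(t)=\sum_{n\ge0}[\mathrm{Hilb}^d(\mathbb A^{n+1})_0]\,t^n .
$$

**Theorem 1.** *For every $d\ge1$,*

$$
\mathsf Z_d(t)=\zeta_{\mathbb P^{d-1}}(t)\,\mathsf P_d(t)\qquad\text{in }K_0(\mathrm{Var}_\Bbbk)[[t]],
$$

*where $\mathsf P_d(t)$ is a polynomial with the following properties.*

1. *If $d\le3$, then $\mathsf P_d(t)=1$.*
2. *If $d>3$, then $\mathsf P_d(t)=\sum_{i=0}^{d-2}a_i^{(d)}t^i$, where*
$$
a_i^{(d)}=\sum_{\alpha=0}^{i}(-1)^\alpha\,[\mathrm{Hilb}^d(\mathbb A^{i-\alpha+1})_0]\,[\mathrm{Gr}(\alpha,d)]\,\mathbb L^{\binom\alpha2}.
$$

*In particular, $\mathsf Z_d(t)$ is a rational function.*

### Previous work

For $\Bbbk=\mathbb C$, this is Theorem A, the main theorem, of Graffeo, Monavari, Moschetti and Ricolfi [1]. Theirs is the only proof I know of. The sequel [2] quotes the theorem, and [3] develops the same methods for Quot schemes.

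The proof in [1] stratifies $\mathrm{Hilb}^d(\mathbb A^n)_0$ into the loci $Y^n_{k,d}$ of embedding dimension $k$. Its core is the formula

$$
[Y^n_{k,d}]=[\mathrm{Gr}(k,n)]\,\mathbb L^{(n-k)(d-k-1)}\,[Y^k_{k,d}].
$$

To obtain it, the authors refine to Hilbert–Samuel strata and use the initial-ideal morphism to map each stratum to a Grassmannian. They prove that this map is Zariski locally trivial. They then analyse its fibre using standard bases, monomial charts and nonlinear changes of coordinates [1, Lemmas 2.9 and 3.3, Theorem 3.4]. An inversion formula and several identities among Grassmannian classes complete the proof [1, §§4–5].

### What is new

The proof below uses none of these steps, and it neither uses nor reproves the formula for $[Y^n_{k,d}]$.

The simplification comes from testing the coordinates for linear dependence in the maximal ideal $\mathfrak m$ of the subscheme, instead of in $\mathfrak m/\mathfrak m^2$. A coordinate that is redundant modulo $\mathfrak m^2$ is a polynomial in the others, and this polynomial is neither linear nor unique in general. A coordinate that lies in the span of $k$ independent coordinates is described by $k$ uniquely determined scalars, so deleting it splits off a factor $\mathbb A^k$. Each factor of the denominator comes from one such deletion.

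The only outside inputs to the proof of Theorem 1 are the existence of the Hilbert scheme [6] and the Schubert cells of a Grassmannian. No element of the Grothendieck ring is inverted or cancelled. This matters because $\mathbb L$ is a zero divisor over $\mathbb C$ [10].

The argument also gives three things not in [1]:

- the theorem over an arbitrary field;
- a geometric formula for $\mathsf P_d$, equation (3) below;
- a rationality theorem for Quot schemes of every length (Theorem 2), where [1] treats $d\le4$.

Sorting tuples of vectors by their linear relations is a classical device for counting over finite fields; see Goldman and Rota [5]. The numerical ancestor of Theorem 1 is the reduction of Atkin, Bratley, Macdonald and McKay [4], which sorts higher-dimensional partitions by the coordinate directions they use.

## 2. Proof of Theorem 1

Fix $d\ge1$, and let $R$ be a commutative $\Bbbk$-algebra. By definition, an $R$-point of $\mathrm{Hilb}^d(\mathbb A^n)$ is an isomorphism class of tuples $(A;x_1,\dots,x_n)$, where $A$ is a commutative $R$-algebra, locally free of rank $d$, and

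**(G)** the elements $x_1,\dots,x_n$ generate $A$ as an $R$-algebra.

For $n\ge0$, let $H^n\subset\mathrm{Hilb}^d(\mathbb A^n)$ be the closed subscheme defined by the condition

**(N)** all monomials of degree $d$ in $x_1,\dots,x_n$ vanish in $A$.

Over a field, an ideal of a $d$-dimensional algebra is nilpotent if and only if its $d$-th power is zero. So $H^n$ and $\mathrm{Hilb}^d(\mathbb A^n)_0$ have the same underlying closed set, and hence the same class.

Note that **(G) and (N) depend only on the $R$-linear span of $x_1,\dots,x_n$ in $A$.**

### Step 1. Deleting a dependent coordinate

For $0\le k\le n$, let $U_k^n\subset H^n$ be the open subscheme on which $x_1,\dots,x_k$ are linearly independent, that is, on which $x_1\wedge\dots\wedge x_k$ does not vanish. Thus $U_0^n=H^n$.

**Lemma.** *For $0\le k\le n$,*

$$
[U_k^{n+1}]=[U_{k+1}^{n+1}]+\mathbb L^k\,[U_k^n].
$$

*Proof.* On $U_k^{n+1}$, the sections $x_1,\dots,x_k$ form a basis of a subbundle $\mathcal S$ of the universal algebra $\mathcal A$. Let $W\subset U_k^{n+1}$ be the zero scheme of the image of $x_{k+1}$ in $\mathcal A/\mathcal S$. Its open complement is $U_{k+1}^{n+1}$.

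An $R$-point of $U_k^{n+1}$ lies in $W$ exactly when

$$
x_{k+1}=c_1x_1+\dots+c_kx_k
$$

for some $c=(c_1,\dots,c_k)\in R^k$, and then $c$ is unique. Deleting $x_{k+1}$ does not change the span of the list, so it leaves an $R$-point of $U_k^n$.

Conversely, take an $R$-point of $U_k^n$ and any $c\in R^k$, and insert $c_1x_1+\dots+c_kx_k$ in position $k+1$. The span is again unchanged, so the result is an $R$-point of $W$.

These operations are mutually inverse and natural in $R$. Hence $W\cong\mathbb A^k\times U_k^n$. ∎

### Step 2. Rationality and the degree bound

Put $N_k=U_k^k$ and $F_k(t)=\sum_{n\ge k}[U_k^n]\,t^n$. The Lemma says that

$$
(1-\mathbb L^kt)\,F_k(t)=[N_k]\,t^k+F_{k+1}(t).\tag{1}
$$

Applying (1) for $k=0,1,\dots,m$ in turn gives

$$
D_m(t)\,F_0(t)=\sum_{k=0}^{m}[N_k]\,t^k\prod_{j=k+1}^{m}(1-\mathbb L^jt)\;+\;F_{m+1}(t).\tag{2}
$$

At any point of $H^n$, the elements $x_i$ lie in the maximal ideal of $A$, which has dimension $d-1$. So any $d$ of them are linearly dependent, and $F_d=0$.

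Let $d\ge2$. Then $N_0=H^0$ is empty, so $F_0(t)=t\,\mathsf Z_d(t)$. Taking $m=d-1$ in (2) and dividing by $t$, we obtain

$$
\mathsf P_d(t):=D_{d-1}(t)\,\mathsf Z_d(t)=\sum_{k=1}^{d-1}[N_k]\,t^{k-1}\prod_{j=k+1}^{d-1}(1-\mathbb L^jt).\tag{3}
$$

Each summand is a polynomial of degree at most $(k-1)+(d-1-k)=d-2$.

### Step 3. The coefficients

The Schubert cells of $\mathrm{Gr}(\alpha,d)$ are affine spaces indexed by the sequences $0\le j_1<\dots<j_\alpha\le d-1$. The cell of such a sequence has dimension $j_1+\dots+j_\alpha-\binom\alpha2$. Expanding the product that defines $D_{d-1}$ therefore gives the $q$-binomial theorem:

$$
D_{d-1}(t)=\sum_{\alpha=0}^d(-1)^\alpha\,[\mathrm{Gr}(\alpha,d)]\,\mathbb L^{\binom\alpha2}\,t^\alpha .
$$

So the coefficient of $t^i$ in $\mathsf P_d=D_{d-1}\mathsf Z_d$ is the stated sum $a_i^{(d)}$. This proves part 2, in fact for all $d\ge2$.

### Step 4. The cases $d\le3$

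If $d=1$, every $H^n$ is a point. So $\mathsf Z_1=(1-t)^{-1}$ and $\mathsf P_1=1$.

For every $d$ we have $[H^1]=1$, since the only point of $H^1$ is the ideal $(x^d)$. Steps 2 and 3 then give

$$
\mathsf P_2=1,\qquad \mathsf P_3=1+\bigl([\mathrm{Hilb}^3(\mathbb A^2)_0]-1-\mathbb L-\mathbb L^2\bigr)\,t .
$$

It remains to check the classical value $[\mathrm{Hilb}^3(\mathbb A^2)_0]=\mathbb L^2+\mathbb L+1$. Write $(A;x,y)$ for a point over a field $E$, and split the scheme into three reduced locally closed pieces.

- If $x^2\ne0$, then $A=E[x]/(x^3)$ and $y=bx+cx^2$, with $b,c$ arbitrary. This piece is $\mathbb A^2$.
- If $x^2=0$ and $y^2\ne0$, then $A=E[y]/(y^3)$ and $x=cy^2$, with $c$ arbitrary. This piece is $\mathbb A^1$.
- If $x^2=y^2=0$, then $A=E[x,y]/(x,y)^2$, because every nonzero ideal of $E[x,y]/(x^2,y^2)$ contains $xy$. This piece is $\operatorname{Spec}\Bbbk$.

In the first two cases the parameters are coordinates of a section of $\mathcal A$ in the frame $1,x,x^2$ or $1,y,y^2$. They are therefore regular functions, and the parametrisations are isomorphisms. Hence $\mathsf P_3=1$, and Theorem 1 is proved. ∎

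**Remark.** The scheme $N_k$ parametrises the punctual subschemes of $\mathbb A^k$ of length $d$ that lie in no hyperplane. Take $m=d-1$ in (2), divide by $D_{d-1}(t)$, and use the standard expansion $t^k/D_k(t)=\sum_n[\mathrm{Gr}(k,n)]\,t^n$. This gives

$$
[\mathrm{Hilb}^d(\mathbb A^n)_0]=\sum_{k=0}^{d-1}[\mathrm{Gr}(k,n)]\,[N_k].
$$

In geometric terms, the proof sorts subschemes by their linear span, whereas [1] sorts them by their tangent space.

## 3. The same argument for Quot schemes

This section is not needed for Theorem 1. Let $\mathrm{Quot}_{\mathbb A^n}(\mathcal O^{\oplus r},d)_0$ be the scheme of length $d$ quotients of $\mathcal O^{\oplus r}$ supported at the origin, and put

$$
\mathsf{Quot}_d(t,u)=\sum_{n,r\ge0}[\mathrm{Quot}_{\mathbb A^{n+1}}(\mathcal O^{\oplus r+1},d)_0]\,t^nu^r .
$$

This series is computed for $d\le4$ in [1, Theorem C]. A general structure theorem is expected, but left open, in [1, §9.1].

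**Theorem 2.** *Let $d\ge1$ and $s=\lfloor d^2/4\rfloor$. Then*

$$
\mathsf{Quot}_d(t,u)=\zeta_{\mathbb P^s}(t)\,\zeta_{\mathbb P^d}(u)\,\mathsf U_d(t,u),
$$

*where $\mathsf U_d\in K_0(\mathrm{Var}_\Bbbk)[t,u]$ has degree at most $s$ in $t$ and at most $d-1$ in $u$.*

We use the theorem of Schur [7], extended to all fields by Jacobson [8]: *a commutative algebra of $d\times d$ matrices over a field has dimension at most $\lfloor d^2/4\rfloor+1$.*

*Proof.* An $R$-point of $\mathrm{Quot}_{\mathbb A^n}(\mathcal O^{\oplus r},d)$ is an isomorphism class of tuples

$$
(M;\ x_1,\dots,x_n;\ v_1,\dots,v_r).
$$

Here $M$ is a locally free $R$-module of rank $d$, the $x_i$ are commuting endomorphisms of $M$, and the vectors $v_j$ generate $M$ over $R[x_1,\dots,x_n]$. Let $Q^{n,r}$ be the closed subscheme on which all monomials of degree $d$ in the $x_i$ vanish. It has the same underlying set, and so the same class, as the punctual Quot scheme.

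All of these conditions depend only on the span of the $x_i$ in $\operatorname{End}(M)$ and the span of the $v_j$ in $M$. The proof of the Lemma therefore applies to either list, with $\operatorname{End}(M)$ or $M$ in place of $A$. So does its consequence (2).

First fix $r$, and put $f(t)=\sum_{n\ge0}[Q^{n,r}]\,t^n$. Over a field, the span of the $x_i$ consists of nilpotent matrices, so it does not contain the identity. By the Schur–Jacobson theorem it has dimension at most $s$. Thus $F_{s+1}=0$, and (2) shows that $D_s(t)f(t)$ is a polynomial of degree at most $s$. Since $D_s$ has degree $s+1$, the series $D_s(t)\,(f(t)-f(0))/t$ is also a polynomial of degree at most $s$.

Next fix $n$, and put $g(u)=\sum_{r\ge0}[Q^{n,r}]\,u^r$. Over a field, any $d+1$ vectors of $M$ are dependent. So (2) shows that $D_d(u)g(u)$ is a polynomial of degree at most $d$. As $Q^{n,0}$ is empty, $D_d(u)\,g(u)/u$ is a polynomial of degree at most $d-1$.

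Hence $D_s(t)\,\mathsf{Quot}_d$ contains no power of $t$ above $t^s$, and $D_d(u)\,\mathsf{Quot}_d$ contains no power of $u$ above $u^{d-1}$. Multiplying by a polynomial in one variable preserves the bound in the other. So $\mathsf U_d=D_s(t)D_d(u)\,\mathsf{Quot}_d$ satisfies both bounds. ∎

For $d=1,2,3,4$ we have $s=0,1,2,4$, and the denominators in Theorem 2 are exactly those found in [1, Theorem C]. In particular, Schur's bound accounts for the extra factor $(1-\mathbb L^4t)^{-1}$ that appears there for $d=4$.
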